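\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathcal K}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\qedsymbol}{Q. E. D.}

\begin{document}

\title[Angle estimates for translating solitons]
{Sharp angle estimates for symplectic and Lagrangian translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic surface, Lagrangian surface, translating soliton, K\"ahler angle.}

\begin{abstract}
Consider a complete translating soliton in $\C^2$ with velocity $T$ and $\sup|A|=1$. Han and Li bounded the supremum of its K\"ahler or Lagrangian angle from below by a multiple of $|T|/(|T|+1)$. We show that the optimal bound for the K\"ahler angle has order $|T|\sqrt{\log(1/|T|)}$ as $|T|\to0$. For the oscillation of the Lagrangian angle it is asymptotically $\frac{8}{3\sqrt3}|T|\log(1/|T|)$. New solitons show that these bounds are sharp. For $|T|\ge1$, the supremum of the angle is $\pi/2$ in the almost calibrated case, and also in the symplectic case if the area ratios are bounded. The threshold $1$ is optimal.
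\end{abstract}

\maketitle

Mathematics Subject Classification (2020): 53E10 (primary), 53C42 (secondary).

\section{Introduction}

A closed symplectic surface in a K\"ahler--Einstein surface stays symplectic when it moves by mean curvature. By the work of Chen--Li \cite{CL1, CL2} and Wang \cite{W}, its finite time singularities are all of Type II, and the same is true for almost calibrated Lagrangian surfaces. Translating solitons are natural candidates for the blow-up limits. In this paper we determine how small their K\"ahler angle $\alpha$ or Lagrangian angle $\theta$ can be.

\medskip
\noindent{\bf Definition.} {\it A translating soliton is a complete, connected, oriented, immersed surface $F:\Sigma\to\C^2$ with $H=T^\perp$ for a constant vector $T\ne0$. It is standard if $\sup|A|=1$. It has bounded area ratios if the preimage of every ball of radius $R$ has area at most $CR^2$, with $C$ independent of the ball.}
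\medskip

For standard solitons that are symplectic ($\cos\alpha>0$), respectively almost calibrated Lagrangian ($|\theta|<\pi/2$), Han--Li \cite{HL} proved
\begin{equation}\label{HL}
\sup\alpha>\frac\pi4\,\frac{|T|}{|T|+1},\qquad
\sup|\theta|>\frac{\sqrt2\pi}4\,\frac{|T|}{|T|+1}.
\end{equation}
Joyce--Lee--Tsui \cite{JLT} found solitons with arbitrarily small angle, so such bounds must depend on $|T|$. Their examples were recently characterized by Yuan \cite{Y}. Later rigidity theorems add a further hypothesis. Han--Sun \cite{HS} and Qiu \cite{Q1, Q2} assume a sign for the normal or Gauss curvature. Neves--Tian \cite{NT} assume that $H\in L^2$ or that a blow-down is static. Han--Li--Sun--Zhou \cite{HLSZ} and Y.~Han \cite{Ha} assume finite total curvature. We know of no earlier improvement of \eqref{HL} itself.

\medskip
\noindent{\bf Main Theorem 1.} {\it Let $\Sigma$ be a standard symplectic translating soliton, and put $\alpha_0=\sup_\Sigma\alpha$.
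\begin{enumerate}
\item[(i)] We have
$$\tan\alpha_0>|T|\max\Big\{1,\ \tfrac12\sqrt{\log^+(1/|T|)}\Big\}.$$
\item[(ii)] If $|T|\ge1$ and $\Sigma$ has bounded area ratios, then $\alpha_0=\pi/2$. This conclusion fails for every value $|T|<1$.
\item[(iii)] There is a sequence of standard symplectic translating solitons with $|T|\to0$ and $\alpha_0\le C|T|\sqrt{\log(1/|T|)}$.
\end{enumerate}}
\medskip

Since $\arctan\tau>\tau/(1+\tau)$, part (i) improves \eqref{HL} at every speed. The new bound tends to $\pi/2$ as $|T|\to\infty$, and by (iii) it has the optimal order as $|T|\to0$.

Han--Li conjectured that symplectic translating solitons never occur as Type II blow-up limits \cite[Conjecture 1]{HL}. A blow-up limit of a closed symplectic flow at a finite time has $\inf\cos\alpha>0$ and bounded area ratios. So (ii) proves their conjecture for all nonflat solitons with $\sup|A|\le|T|$. We do not know whether the area hypothesis in (ii) can be dropped. In the Lagrangian case it can, and there we also find the best asymptotic constant.

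\medskip
\noindent{\bf Main Theorem 2.} {\it Let $\Sigma$ be a standard almost calibrated Lagrangian translating soliton, and put $\osc\theta=\sup\theta-\inf\theta$.
\begin{enumerate}
\item[(i)] If $|T|\ge1$, then $\osc\theta=\pi$. This conclusion fails for every value $|T|<1$.
\item[(ii)] If $|T|<1$, then $\osc\theta>|T|\log(5/|T|)$.
\item[(iii)] Taking the lower limit over all such solitons,
$$\liminf_{|T|\to0}\frac{\osc\theta}{|T|\log(1/|T|)}=\frac{8}{3\sqrt3}.$$
\end{enumerate}}
\medskip

This also improves \eqref{HL} at every speed, because $(1+\tau)\log(5/\tau)\ge2\log5>\pi/\sqrt2$ on $(0,1]$.

The proofs have two steps. We first use critical points of linear functions to find a point where $|H|$ is large compared with $|T|$. This tool goes back to Rad\'o; see \cite{HMW}. We then apply the maximum principle to functions that are logarithmic in $|H|$. The examples, in Section 5, are perturbations of periodic holomorphic curves.

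\section{Preliminaries}

In Sections 2--4 we rescale so that $|T|=1$, and we put $\Lambda=\sup|A|\in(0,\infty)$. The speed in the standard normalization is then $1/\Lambda$. Write
$$x_1=\ip FT,\quad V=T^\top=\nabla x_1,\quad L=\Delta+V\cdot\nabla,\quad |H|=\sin\varphi,\quad |V|=\cos\varphi,$$
with $0\le\varphi\le\pi/2$. Translating solitons are real analytic.

Let $e_1,\dots,e_4$ be a positive orthonormal frame in which $e_1,e_2$ is a positive tangent frame. Define a complex structure by $J_\Sigma e_1=e_2$ and $J_\Sigma e_3=e_4$, and let $j$ be its restriction to $T\Sigma$. The unit vector
$$p=J_\Sigma T=jV+J_\Sigma H$$
is orthogonal to $T$. It is the self-dual part of the Gauss map, called the complex phase map in \cite{Q1}. We have
\begin{equation}\label{dp}
|\nabla p|^2=\sum_k\big[(h^4_{1k}+h^3_{2k})^2+(h^4_{2k}-h^3_{1k})^2\big]\ge\tfrac12|H|^2.
\end{equation}

Let $I$ be a constant orthogonal complex structure inducing the standard orientation. Put
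$$v=IT,\qquad f=\ip Fv,\qquad w=\ip pv,\qquad B=\ip{jV}{\nabla f}.$$
The number $\ip{I\xi}{J_\Sigma\xi}$ is the same for all unit vectors $\xi$, so $w$ is the cosine of the K\"ahler angle for $I$. The function $B$ is the Jacobian of $(x_1,f):\Sigma\to\R^2$, and
\begin{equation}\label{B}
Lf=0,\qquad B\ge w-|H|.
\end{equation}
The identities of \cite[Section 3]{HL}, applied for every $I$, give
\begin{equation}\label{basic}
\begin{gathered}
Lp=-|\nabla p|^2p,\qquad \nabla V=\ip AH,\qquad \nabla^\perp H=-A(V,\cdot),\\
\tfrac12L|H|^2=|\nabla^\perp H|^2-|\ip AH|^2.
\end{gathered}
\end{equation}
In the symplectic case we take $I$ to be the standard structure $J$, so that $w=\cos\alpha$.

If $\Sigma$ is Lagrangian, then $\Omega=dz_1\wedge dz_2$ restricts to $e^{i\theta}d\mu$, and $H=J\nabla\theta$. Let $I_c$ have K\"ahler form $\re(e^{-ic}\Omega)$, and let $f_c=\ip F{I_cT}$. Then $p=I_\theta T$, so $L\theta=0$ and $dp=p'\,d\theta$ with $p'=I_{\theta+\pi/2}T$. For tangent vectors $\xi$,
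$$\ip{p'}\xi=\operatorname{Im}(e^{-i\theta}\Omega)(J\nabla\theta,\xi)=\ip{j\nabla\theta}\xi.$$
Since $I_cT=\cos(\theta-c)p-\sin(\theta-c)p'$, it follows that
\begin{equation}\label{fc}
\nabla f_c=j\big(\cos(\theta-c)V-\sin(\theta-c)\nabla\theta\big).
\end{equation}
In this case we take $I=I_0$, so that $f=f_0$ and $w=\cos\theta$.

All derivatives of $A$ are bounded, by interior estimates. Let $\K$ be the set of pointed smooth limits of $(\Sigma-F(q_i),q_i)$ with $q_i\in\Sigma$. It is compact and is closed under change of base point. Its members are translating solitons, possibly flat, which inherit the bounds of $\Sigma$ on $|A|$, on the angle and on the area ratios. A continuous function of $w$, $\theta$ and $\varphi$ attains its maximum on $\K$. This will replace the Omori--Yau principle.

\begin{lemma}\label{crit}
At a critical point of $f$ we have $|H|=|w|$. If $f$ is not constant, its critical points are isolated and have negative index. Hence they persist under small perturbations of $v$ and of the surface. If $w\ge\delta>0$, then $f$ is nonconstant on every member of $\K$.
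\end{lemma}

\begin{proof}
At a critical point $v$ is normal and orthogonal to $H$, so $J_\Sigma H=\pm|H|v$. As $Lf=0$, the leading term of $f$ minus its critical value is a harmonic polynomial of degree at least two. This gives the second claim. If $f$ were constant on a member, then $|H|=w\ge\delta$ on that member and on all its limits. On one of them $w$ attains a minimum, contrary to $Lw\le-\frac12|H|^2w$.
\end{proof}

\section{Properties of translating solitons}

\begin{proposition}\label{point}
{\rm(a)} We have $|\ip AH|^2\le(|A|^2+\frac34|H|^2)|\nabla p|^2$.

{\rm(b)} Where $0<\varphi<\pi/2$, put $e_1=V/|V|$. Then
\begin{equation}\label{Lphi}
L\varphi=\cot\varphi\,|Z-\nabla\varphi|^2-\tan\varphi\,|\nabla\varphi+\sin\varphi\,e_1|^2
\end{equation}
for a vector field $Z$ with $|Z|\le|\nabla p|$. If $\Sigma$ is Lagrangian, then $Z=-k\nabla\theta$, where $k=\ip{\nabla\theta}{e_1}/\sin\varphi\in[-1,1]$.

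{\rm(c)} If $\Sigma$ is Lagrangian, then near any point with $H\ne0$ the Lipschitz constant of $\varphi$ is less than $(2\Lambda+3)/4$.
\end{proposition}

\begin{proof}
Choose $e_3$ with $H=|H|e_3$.

(a) Let $Y=(h^3_{11}-\frac12|H|,h^3_{12})$ and $Y'=(-h^4_{12},h^4_{11})$. Then
$$|A|^2=2|Y|^2+2|Y'|^2+\tfrac12|H|^2,\qquad|\nabla p|^2=2|Y+Y'|^2+\tfrac12|H|^2.$$
Since $|Y-Y'|\le|A|$, we get
\begin{align*}
|H|^2|h^3|^2&=|H|^2\big(\tfrac12|A|^2+\ip{Y+Y'}{Y-Y'}+\tfrac14|H|^2\big)\\
&\le\tfrac12|A|^2|H|^2+2|A|^2|Y+Y'|^2+\tfrac38|H|^4.
\end{align*}
The last line is $|A|^2|\nabla p|^2+\frac38|H|^4$, and \eqref{dp} gives (a).

(b) Differentiating $T=\cos\varphi\,e_1+\sin\varphi\,e_3$ gives $h^3_{1i}=-\nabla_i\varphi$. Let $D$ be the tangent vector with components $h^4_{2i}$. As $h^3$ has trace $\sin\varphi$ and $h^4$ has trace zero,
$$|h^3|^2=|\nabla\varphi|^2+|\nabla\varphi+\sin\varphi\,e_1|^2,\qquad
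|\nabla^\perp H|^2=\cos^2\varphi\,(|\nabla\varphi|^2+|D|^2).$$
The last identity in \eqref{basic} now becomes \eqref{Lphi}, with $Z=D+\nabla\varphi$. Put $n=-\sin\varphi\,e_2+\cos\varphi\,e_4$. Differentiating $p=\cos\varphi\,e_2+\sin\varphi\,e_4$ shows that $Z=\ip{\nabla p}n$. In the Lagrangian case, $e_2=\cos\varphi\,p-\sin\varphi\,n$ and $\ip{p'}{e_2}=k\sin\varphi$ give $\ip{p'}n=-k$.

(c) The symmetric cubic form $\ip{A(\cdot,\cdot)}{J\cdot}$ is the sum of $\frac14(\theta_i\delta_{jk}+\theta_j\delta_{ik}+\theta_k\delta_{ij})$ and a trace-free form $\re(a\,dz^3)$. Here $|A|^2=\frac34|H|^2+4|a|^2$. Its values on unit vectors are therefore at most $|a|+\frac34|H|$, which is less than $(2\Lambda+3)/4$ when $H\ne0$. Now use $\varphi=\arccos|V|$ and $\nabla V=\ip AH$.
\end{proof}

The next result uses a blow-down, in the manner of \cite{CL2, NT}. It also applies to every nonflat member of $\K$.

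\begin{proposition}\label{bern}
If $w\ge\delta>0$ and $\Sigma$ has bounded area ratios, then $\inf|\nabla f|=0$.
\end{proposition}

\begin{proof}
The immersion is proper, since intrinsic unit balls have area bounded below. Assume $0\in\Sigma$. Write points of $\R^4$ as $(x_1,f,y)$, where $y$ is orthogonal to $T$ and $v$.

{\it Step 1: the blow-down.} Let $\rho$ be the backward heat kernel at the space-time origin, let $\Sigma_t=\Sigma+tT$, and let $\Theta=\lim_{t\to-\infty}\int_{\Sigma_t}\rho$. Huisken's formula \cite{Hu} gives $1<\Theta<\infty$, because $\Sigma$ is not flat. Every sequence of parabolic blow-downs subconverges to a self-shrinking integral Brakke flow of Gaussian density $\Theta$ \cite{I}. Huisken's formula with the weight $1-w$, together with \eqref{dp} and \eqref{basic}, gives
$$\frac\delta2\int_{-\infty}^0\int_{\Sigma_t}|H|^2\rho\le\Theta.$$
So, along a subsequence and for almost every time, the mean curvature of the rescaled slices tends to zero in $L^2_{\rm loc}$, and they converge as varifolds. The limit flow is thus a fixed stationary integral cone $\mathcal C$.

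On these slices $T^\perp$ also tends to zero in $L^2_{\rm loc}$. Hence $T$ is tangent to $\mathcal C$ almost everywhere, and by stationarity $\mathcal C$ is invariant under translation along $T$. It therefore consists of $2\Theta$ half-planes bounded by $\R T$, counted with multiplicity. Each has $|w|\ge\delta$, so $|f|\ge\delta|y|$ on $\mathcal C$.

The rescaled slices at time $-1$ are $\Sigma^R=(\Sigma-R^2T)/R$. By upper semicontinuity of Gaussian density, limits of points of $\Sigma^R$ lie on the corresponding cone. Taking $R=\sqrt{x_1}$, we conclude that
\begin{equation}\label{side}
\Sigma\text{ has no point with }f=0,\ |y|=\sqrt{x_1}\text{ and }x_1\text{ large}.
\end{equation}

{\it Step 2: a degree.} Choose $R_i\to\infty$ such that $\Sigma^{R_i}\to\mathcal C$ as varifolds, with $T^\perp\to0$ in $L^2_{\rm loc}$. Let $U$ be the disc $\{x_1^2+f^2<\delta^2/4\}$. For large $i$, the projection of $\Sigma^{R_i}\cap(U\times\{|y|<1\})$ to $U$ is proper. Its degree is $d_i=|U|^{-1}\int B$. By \eqref{B} we have $|B|-B\le2|T^\perp|$, so $d_i$ tends to the corresponding integral $|U|^{-1}\int|B|$ on $\mathcal C$. Each half-plane covers half of $U$ once. Hence $d_i=\Theta>1$ for large $i$.

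{\it Step 3.} Suppose $\inf|\nabla f|>0$. The flow of $\nabla f/|\nabla f|^2$ identifies $\Sigma$ with $\Gamma\times\R$, where $\Gamma=\{f=0\}$. So $\Gamma$ is a connected curve. Orient it by $-j\nabla f$; the derivative of $x_1$ along $\Gamma$ then has the sign of $B$. Let $h$ be a regular value of $x_1|_\Gamma$ close to $R_i^2$. By \eqref{side}, $\Gamma$ enters and leaves the region $\{x_1>h,\ |y|<\sqrt{x_1}\}$ only through its base. Entries and exits alternate, and their signed count is $d_i$. Thus $|d_i|\le1$, a contradiction.
\end{proof}

The next two propositions need no area hypothesis.

\begin{proposition}\label{large}
If $w\ge\delta>0$, then $|H|\ge w$ at some point of a member of $\K$.
\end{proposition}

\begin{proof}
Suppose $\inf B>0$. Then the $1$-Lipschitz map $(x_1,f)$ has singular values bounded below. By completeness it is a covering of $\R^2$, hence a bi-Lipschitz diffeomorphism. So the area ratios are bounded, and $|\nabla f|\ge B$ contradicts Proposition \ref{bern}. Thus $B\le0$ somewhere in $\K$, and \eqref{B} applies.
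\end{proof}

\begin{proposition}\label{tip}
Let $\Sigma$ be Lagrangian with $|\theta|\le\theta_0<\pi/2$. Then on some member of $\K$ there is a zero of $V$ which is not a local minimum of $x_1$.
\end{proposition}

\begin{proof}
Put $u_c=x_1+\log\cos(\theta-c)$ where this is defined. By \eqref{fc},
$$\nabla f_c=\cos(\theta-c)\,j\nabla u_c.$$
If $\inf|\nabla f_0|>0$, then $(u_0,f_0):\Sigma\to\R^2$ is a bi-Lipschitz diffeomorphism, as above. Since $u_0-x_1$ is bounded, the area ratios are bounded for radii at least one. The monotonicity formula and $|H|\le1$ give the same for smaller radii. This contradicts Proposition \ref{bern}. So $f_0$ has a critical point on a member of $\K$. After complex conjugation, if necessary, we have $\theta\ge0$ there.

By compactness there is a largest $c\ge0$ for which some member has a point $q$ with
\begin{equation}\label{extremal}
\nabla f_c(q)=0,\qquad\theta(q)\ge c.
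\end{equation}
The function $f_c$ is not constant on this member. Otherwise $|\nabla\theta|=|\cos(\theta-c)|$ by Lemma \ref{crit}, and along its gradient line from $q$ the angle $\theta$ would tend to $c+\pi/2>\theta_0$. So the critical point persists when $c$ is increased slightly. Maximality forces $\theta(q)=c$, and then $V(q)=0$ by \eqref{fc}.

Suppose that $q$ is a local minimum of $x_1$, say with $x_1(q)=0$. Since $|\nabla\theta(q)|=1$, there are analytic coordinates $(s,\sigma)$ centered at $q$ with $s=\theta-c$. We have $x_1(0,\sigma)>0$ for small $\sigma\ne0$, because a zero would be another critical point of $f_c$. Fix a small $\sigma_0$. For small $s\ge0$, the minimum
$$m(s)=\min_{|\sigma|\le\sigma_0}x_1(s,\sigma)$$
is then attained in the interior.

The leading term of $u_c$ at $q$ is a harmonic polynomial of degree at least two, so it is negative on a ray in $\{s>0\}$. Hence $0\le m(s)<-\log\cos s$ for small $s>0$. The functions $m$ and $m+\log\cos s$ are subanalytic, so they are $C^1$ and monotone on some interval $(0,s_0)$. Therefore $0\le m'(s)<\tan s$ for some small $s$. At a corresponding minimizer $q'$ we have $V=m'(s)\nabla\theta$. By \eqref{fc}, the point $q'$ satisfies \eqref{extremal} with $c+s-\arctan m'(s)>c$ in place of $c$. This contradicts maximality.
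\end{proof}

\section{Proof of the main theorems}

We prove the lower bounds here. Their sharpness is shown in Section 5.

\begin{lemma}\label{min}
If $\Lambda\le1$, then $\det\nabla V\ge-\frac12|V|^2$, and every zero of $V$ is a local minimum of $x_1$. This holds on every member of $\K$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $2\det\nabla V=|H|^4-|\ip AH|^2\ge-|H|^2|V|^2$. At a zero of $V$ the Hessian of $x_1$ has trace one. So $x_1={\rm const}+s^2+g(\sigma)$ in suitable analytic coordinates, with $g(0)=g'(0)=0$. On $\{s=0\}$ the determinant inequality gives $g''\ge-C|g'|$. Hence either $g\equiv0$, or its leading term has even degree and positive coefficient.
\end{proof}

We begin with the Lagrangian case. There is nothing to prove if $\osc\theta=\pi$. Otherwise, after a unitary rotation, $|\theta|\le\theta_0:=\frac12\osc\theta<\pi/2$. In the present normalization the claims read as follows.

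\medskip
\noindent{\bf Main Theorem 2 (lower bounds).} {\it We have $\Lambda>1$ and $2\Lambda\theta_0>\log(5\Lambda)$. Moreover, $\Lambda\theta_0\ge\big(\frac4{3\sqrt3}-o(1)\big)\log\Lambda$ as $\Lambda\to\infty$.}

\begin{proof}
Proposition \ref{tip} and Lemma \ref{min} give $\Lambda>1$.

Let $\psi$ be a positive continuous function on $[0,\pi/2]$. Suppose that each $\varphi>0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(A)] $\psi(\varphi)\sin\varphi\ge(2\Lambda+3)/4$;
\item[(B)] $\varphi<\pi/2$, $\psi$ is smooth near $\varphi$, and for all $|k|\le1$,
$$E:=(\psi-k)^2\cot\varphi-(\psi^2-2k\psi+1)\tan\varphi-\psi\psi'>0.$$
\end{enumerate}
We claim that
\begin{equation}\label{int}
\theta_0\ge\int_0^{\pi/2}\frac{d\varphi}{\psi}.
\end{equation}
Consider a maximum on $\K$ of $h=\theta+\int_0^\varphi1/\psi$, and suppose $\varphi>0$ there. In case (A), $h$ increases in the direction of $\nabla\theta$, by Proposition \ref{point}(c) and $|\nabla\theta|=\sin\varphi$. In case (B), we have $\nabla\varphi=-\psi\nabla\theta$, and \eqref{Lphi} gives $Lh=\psi^{-1}E\sin^2\varphi>0$. Both are impossible, so $h\le\theta_0$ on $\K$. The same argument applies to $-\theta$, with $-k$ in place of $k$. Evaluating at the point of Proposition \ref{tip}, where $\varphi=\pi/2$, proves \eqref{int}.

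Consider $\psi=2+b\sin\varphi\cos^{1+\eta}\varphi$ with $b>0$ and $\eta\ge0$. Then $\psi'=(\psi-2)(\cot\varphi-(1+\eta)\tan\varphi)$. Put $Q=2\psi(1-k)+k^2$. We have $Q\ge(2-k)^2\ge\max\{1,3(1-k^2)\}$, so
\begin{equation}\label{E}
\begin{aligned}
E\cot\varphi&=Q(\cot^2\varphi-1)-(1-k^2)+\eta\psi(\psi-2)\\
&\ge Q(\cot^2\varphi-\tfrac43)+\eta\psi(\psi-2).
\end{aligned}
\end{equation}
In particular, (B) holds for $0<\varphi\le\varphi_1:=\arcsin\frac35$.

For the explicit bound, let $\psi_A=(2\Lambda+3)/(4\sin\varphi)$. Take
$$\psi=\min\{\psi_A,\ 2+2\Lambda\sin\varphi\cos\varphi\}\ \text{ on }[0,\varphi_1],\qquad \psi=\psi_A\ \text{ on }[\varphi_1,\pi/2].$$
The minimum equals $\psi_A$ at $\varphi_1$, so $\psi$ is continuous. Since $\varphi_1>3/5$, \eqref{int} gives
$$2\Lambda\theta_0\ge\log\Big(1+\frac{3\Lambda}5\Big)+\frac{32\Lambda}{5(2\Lambda+3)}
\ge\log\frac{9\Lambda}{10}+\log a+\frac{32}{15a},\qquad a=\frac{2\Lambda+3}{3\Lambda}.$$
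The right side is smallest at $a=32/15$, where it equals $\log(48e\Lambda/25)>\log(5\Lambda)$.

For the asymptotic bound, fix $\eta>0$ and let $\sin^2\varphi_2=2/3$. Take $\psi=2+b\sin\varphi\cos^{1+\eta}\varphi$ on $[0,\varphi_2]$ and constant afterwards, where
$$b=\tfrac38\,3^{(1+\eta)/2}(2\Lambda+3).$$
Then (A) holds on $[\varphi_2,\pi/2]$. On $[\varphi_1,\varphi_2]$ we have $\psi\to\infty$ uniformly as $\Lambda\to\infty$, while $Q\le4\psi+1$. So \eqref{E} gives (B) there for large $\Lambda$. Hence $\theta_0\ge b^{-1}\log(1+b\varphi_2/2)$. Let $\Lambda\to\infty$ and then $\eta\to0$.
\end{proof}

We turn to the symplectic case, where we may assume $\delta:=\cos\alpha_0>0$.

\medskip
\noindent{\bf Main Theorem 1 (lower bounds).} {\it We have $\Lambda\tan\alpha_0>\max\{1,\frac12\sqrt{\log^+\Lambda}\}$. If the area ratios are bounded, then $\Lambda>1$.}

\begin{proof}
{\it Step 1: $\Lambda\tan\alpha_0>1$.} We use a quotient, as in \cite{EH, HL}. Let $z=(\Lambda^2+|H|^2)^{1/2}$. Since $|\nabla z|\le|\nabla^\perp H|$, \eqref{basic} and Proposition \ref{point}(a) give
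$$zLz\ge-|\ip AH|^2>-z^2|\nabla p|^2\qquad\text{where }H\ne0.$$
At a critical point of $z/w$ with $H\ne0$ we thus have $L\log(z/w)=Lz/z-Lw/w>0$. So the maximum of $z/w$ on $\K$ is attained only where $H=0$, and it is at most $\Lambda/\delta$. At the point of Proposition \ref{large} we obtain
$$\Lambda^2/\delta^2>z^2/w^2\ge\Lambda^2+1.$$

{\it Step 2: the logarithm.} Put $\ell=\log^+\Lambda$ and suppose $\Lambda\tan\alpha_0\le\frac12\sqrt\ell$. Step 1 gives $\ell>4$. Hence $\Lambda>50$ and
$$0<\sigma:=\sin\alpha_0\le\tfrac12\sqrt\ell\,e^{-\ell}<\tfrac1{50},\qquad\delta>0.99.$$
Let $G=\log\tan\varphi$ for $\varphi\le\pi/4$, and $G=2|H|^2-1$ for $\varphi\ge\pi/4$. This is a $C^2$ function of $|H|^2>0$. Put $\lambda=5\Lambda^2$, and maximize $h=G-\lambda w$ over the part of $\K$ where $\tan\varphi\ge3\sigma$. This part contains the point of Proposition \ref{large}. Suppose that $\tan\varphi>3\sigma$ at the maximum.

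If $\varphi\ge\pi/4$ there, Proposition \ref{point}(a) gives $Lh\ge(\lambda\delta-4\Lambda^2-3)|\nabla p|^2>0$, which is impossible.

If $\varphi<\pi/4$, then $\nabla h=0$ and $|\nabla w|\le\sigma|\nabla p|$ give $|\nabla\varphi|\le\lambda\sigma\sin\varphi\cos\varphi\,|\nabla p|$. By \eqref{Lphi} and \eqref{dp},
\begin{align*}
LG&=\frac{|Z-\nabla\varphi|^2-|\nabla\varphi|^2}{\sin^2\varphi}-\frac{2\sin\varphi\,\nabla_1\varphi+\sin^2\varphi}{\cos^2\varphi}\\
&\ge-(2\lambda\sigma\cot\varphi+3\lambda\sigma+4)|\nabla p|^2.
\end{align*}
So $Lh\ge\big(\lambda(\delta-\frac23-3\sigma)-4\big)|\nabla p|^2>0$, which is again impossible.

The maximum is therefore at most $\log(3\sigma)-\lambda\delta$. At the point of Proposition \ref{large} we have $G\ge0$, so $h\ge-\lambda$. Consequently
$$\ell-\log\big(\tfrac32\sqrt\ell\big)\le\log\frac1{3\sigma}\le\lambda(1-\delta)=\frac{5\Lambda^2\sigma^2}{1+\delta}\le\frac23\ell.$$
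This is false for $\ell\ge4$.

{\it Step 3: the threshold.} Suppose that the area ratios are bounded and $\Lambda\le1$. We compare the zeros of $V$ with those of $\nabla f$.

By Proposition \ref{bern}, every nonflat member of $\K$ has a limit on which $f$ has a critical point. By Lemma \ref{crit}, the member itself has one. So $S=\{|H|\ge\delta/2\}\subset\Sigma$ is nonempty. By compactness there are $r,\varepsilon_0>0$ such that, for each $q\in S$, the intrinsic ball $B_r(q)$ contains a disc on whose boundary $|\nabla f|>\varepsilon_0$ and $\nabla f$ has negative degree. Let $\{q_i\}$ be a maximal $3r$-separated subset of $S$. The corresponding discs $U_i$ are disjoint, and the balls $B_{3r}(q_i)$ cover $S$.

For $\varepsilon<\min\{\varepsilon_0,\delta/2\}$, let $N_\varepsilon=\{|V|\le\varepsilon\}\cup\{|\nabla f|\le\varepsilon\}$. Outside $S$ we have $\min\{|V|,|\nabla f|\}\ge B>\delta/2$, so $N_\varepsilon\subset S$. On each member of $\K$ the zeros of $\nabla f$ are isolated. The zeros of $V$ have measure zero, since $\operatorname{div}V=1$ there. Compactness therefore gives
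$$a(\varepsilon):=\sup_q\operatorname{Area}(N_\varepsilon\cap B_{3r}(q))\to0\qquad(\varepsilon\to0).$$

Choose a smooth $\chi$ that vanishes near $(-\infty,0]$, equals one on $[\varepsilon,\infty)$, and has $0\le\chi'\le2/\varepsilon$. For a vector field $X$, let $\omega_X=\ip{\nabla X}{jX}/|X|^2$. With $K$ the Gauss curvature, define the smooth form
$$\tau_X=d\big(\chi(|X|)\omega_X\big)+K\,d\mu=\Big(\frac{\chi'(|X|)}{|X|}\det\nabla X+\big(1-\chi(|X|)\big)K\Big)d\mu.$$
If $|X|>\varepsilon$ on the boundary of a disc, then the integral of $\tau_X$ over the disc is $2\pi$ times the degree of $X$. We have $\det\nabla^2f\le\frac14(\Delta f)^2\le\frac14|\nabla f|^2$. Together with Lemma \ref{min}, this gives
$$\tau_V\ge-C_0\mathbf 1_{N_\varepsilon}d\mu,\qquad\tau_{\nabla f}\le C_0\mathbf 1_{N_\varepsilon}d\mu,\qquad\int_{U_i}\tau_{\nabla f}\le-2\pi,$$
with $C_0$ independent of $\varepsilon$.

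On $\{B>0\}$, let $\vartheta\in(-\pi/2,\pi/2)$ be the angle from $\nabla f$ to $jV$. Then $d\vartheta=\omega_V-\omega_{\nabla f}$. Thus $\tau_V-\tau_{\nabla f}=d\gamma$, where
$$\gamma=\chi(|V|)\omega_V-\chi(|\nabla f|)\omega_{\nabla f}-d\big(\chi(B)\vartheta\big)$$
vanishes outside $S$ and is bounded by a constant depending on $\varepsilon$.

Let $\eta=e^{-\kappa\operatorname{dist}(q_1,\cdot)}$ with $0<\kappa\le1/(3r)$. On $B_{3r}(q_i)$ it is within a factor $3$ of $\eta(q_i)$. By the area bound, $\eta$ is integrable and $W=\sum_i\eta(q_i)$ is finite. We obtain
$$\Big(\frac{2\pi}3-6C_0a(\varepsilon)\Big)W\le\int\eta\,(\tau_V-\tau_{\nabla f})=-\int d\eta\wedge\gamma\le C(\varepsilon)\kappa W.$$
Choosing first $\varepsilon$ and then $\kappa$ small gives a contradiction.
\end{proof}

\section{Examples}

\subsection{Speeds below one}

We compute the curvature of the solitons of \cite{JLT}. That they are symplectic and have quadratic area growth is also shown in \cite{HLSZ}.

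Fix $d>0$. Let $\gamma(s)$ be the unit speed curve in $\C$ with $\gamma(0)=id$, $\gamma'(0)=1$ and curvature $\kappa=\ip\gamma{i\gamma'}$. Write $\gamma'=e^{i\theta}$ with $\theta(0)=0$, and $\gamma=(a+i\kappa)\gamma'$. Then $a'=1+\kappa^2$ and $\kappa'=-a\kappa$. So $0<\kappa\le d$ and $|\gamma|^2\ge d^2+s^2$. The argument of $a+i\kappa$ stays in $(0,\pi)$ and has derivative $-\kappa(1+|\gamma|^{-2})$. Hence the odd function $\theta$ has $\osc\theta=\int\kappa<\pi$.

The map
$$F(y,s)=\big(y\gamma(s),\ \tfrac12(|\gamma(s)|^2-y^2)-i\theta(s)\big)$$
is Lagrangian with angle $\theta$. Its metric is $\rho(dy^2+ds^2)$ with $\rho=y^2+|\gamma|^2$, which is complete. Moreover $H=\kappa\,iF_s/\rho=T^\perp$ for $T=(0,1)$. Up to symmetry, the only nonzero components of the cubic form are $\ip{F_{yy}}{iF_s}=-\kappa$ and $\ip{F_{ss}}{iF_s}=\kappa(\rho+1)$. So
$$|A|^2=\frac{\kappa^2((\rho+1)^2+3)}{\rho^3},\qquad\Lambda^2=1+\frac2{d^2}+\frac4{d^4}.$$
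The standard speed $1/\Lambda$ thus takes every value in $(0,1)$.

For $I_0$ the surface is symplectic, with $\cos\alpha=\cos\theta\ge\delta>0$. Since $H\to0$ at infinity, $B\ge\delta/2$ outside a compact set. Here $f=-y\re\gamma$, and both $|\gamma|$ and $|\re\gamma|$ increase with $|s|$. So $(x_1,f)$ is at most two-to-one off $\{f=0\}$, and the area ratios are bounded. This completes the proofs of Main Theorem 1(ii) and Main Theorem 2(i).

\subsection{Solitons near holomorphic curves}

From now on $T=\varepsilon e$, where $|e|=1$ and $\varepsilon$ is small, and $\ell=\log(1/\varepsilon)$. A unit vector $p\perp e$ determines a complex structure by $e\mapsto p$ and $u\mapsto u\times p$ for $u\perp e,p$. We orient $e^\perp$ so that these structures induce the standard orientation. The following lemma is a variant of the Gauss map representation of H.~Lee \cite{Le}.

\begin{lemma}\label{rep}
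On a simply connected oriented Riemannian surface, let a function $x$ and a map $p$ to the unit sphere of $e^\perp$ satisfy
$$\Delta p+|\nabla p|^2p+\varepsilon\nabla x\cdot\nabla p=0,\qquad\Delta x=\frac{|\beta|^2}{2\varepsilon},\qquad\beta:=*dp+p\times dp.$$
Then $dF=e\,dx+p\,{*dx}+\varepsilon^{-1}\beta$ defines a conformal map with conformal factor $\lambda^2=|\nabla x|^2+|\beta|^2/(2\varepsilon^2)$. Where $\lambda>0$, it satisfies $H=T^\perp$ and $J_\Sigma e=p$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{gather*}
d\beta=(\Delta p+|\nabla p|^2p-\tfrac12|\beta|^2p)\,d\mu,\qquad d{*\beta}=(p\times\Delta p)\,d\mu,\\
d(p\,{*dx})=(\nabla x\cdot\nabla p+p\Delta x)\,d\mu.
\end{gather*}
So the form defining $F$ is closed. In a conformal coordinate $\xi+i\eta$ we have $\beta(\partial_\eta)=\beta(\partial_\xi)\times p$. Hence the complex structure determined by $p$ maps $F_\xi$ to $F_\eta$. Finally,
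$$\Delta F=e\Delta x-\beta(\nabla x)=\varepsilon\lambda^2e-\varepsilon\,dF(\nabla x).$$
Dividing by $\lambda^2$ and taking normal parts gives $H=T^\perp$.
\end{proof}

Let $v=Je$, and identify the plane orthogonal to $e$ and $v$ with $\C$. Write
$$p=w(v+\varepsilon P),\qquad w=(1+\varepsilon^2|P|^2)^{-1/2},\qquad P\in\C.$$
Then $\tan\alpha=\varepsilon|P|$, and the equations of Lemma \ref{rep} follow from
\begin{equation}\label{sys}
\Delta P+(\varepsilon\nabla x+2\nabla\log w)\cdot\nabla P=0,\qquad\Delta x=\frac{|\beta|^2}{2\varepsilon}.
\end{equation}
Note that $|\beta|^2\le4\varepsilon^2|\nabla P|^2$ and $|\nabla\log w|\le\varepsilon^2|P||\nabla P|$. The system is invariant under rotations of $P$. So $P$ may be a section of a flat Hermitian line bundle, and we then apply Lemma \ref{rep} on the universal cover.

Fix a closed Riemann surface with a nonempty finite set removed, and call it $M$. Let $x_0$ be harmonic on $M$. Assume that each end has a holomorphic coordinate $z$, ranging over $|z|\ge r_0$, in which $x_0=\re z$. Give $M$ a conformal metric equal to $|dz|^2$ on the ends. Extend $r=|z|$ to a smooth positive function that is less than $r_0$ off the ends, and put $M_\rho=\{r\le\rho\}$.

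We also take a flat Hermitian line bundle and, on the $k$-th end, a parallel section $P_k$ of norm $m$, where $1\le m\le\ell^2$. These may depend on $\varepsilon$. The constants below do not depend on them.

\begin{proposition}\label{exist}
For small $\varepsilon$, the system \eqref{sys} has a smooth solution on $M$ with the following properties as $\varepsilon\to0$.
\begin{enumerate}
\item[(a)] We have $|P|\le m$ and $|\nabla P|\le Cm(\varepsilon+1/r)$. In each uniform $C^n$ norm, $P=O(m)$, $\Delta P=O(\varepsilon m)$ and $\nabla(x-x_0)=O(\varepsilon m^2)$.
\item[(b)] There is a harmonic section $Q$ on $M_{\varepsilon^{-1/2}}$ with $\sup|P-Q|=o(1)$.
\item[(c)] For some $\rho\in[1/(\varepsilon\ell),1/\varepsilon]$, the harmonic section $Q'$ on $M_\rho$ with boundary values $P_k$ satisfies $\sup|P-Q'|=o(m)$.
\end{enumerate}
If the bundle is trivial and the $P_k$ are real, then $P$ can be taken real.
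\end{proposition}

\begin{proof}
There is a linear right inverse $\mathcal G$ of $\Delta$, defined on bounded functions of compact support, with
$$\|\nabla\mathcal Gg\|_\infty\le C(\|g\|_1+\|g\|_\infty).$$
To construct it, take the planar logarithmic potential of $g$ on each end, normalize it at a fixed point, and cut it off. The remainder has support in a fixed compact set. Solve for it on the closed surface, allowing a logarithmic pole at one puncture.

{\it Step 1: solutions on $M_R$, for $R\ge\varepsilon^{-2}$.} Consider the closed convex set of $C^1$ sections $\hat P$ on $M_R$ with
$$|\hat P|\le m,\qquad\|\nabla\hat P\|_\infty+\|\nabla\hat P\|_2\le C_1m.$$
Compute $\hat w$ and $\hat\beta$ from $\hat P$, and put
$$x=x_0+\mathcal G\big(\mathbf 1_{M_R}|\hat\beta|^2/(2\varepsilon)\big),\qquad b=\varepsilon\nabla x+2\nabla\log\hat w.$$
Then $\Delta x\ge0$ and $\nabla(x-x_0)=O(\varepsilon m^2)$. Also $\nabla\log\hat w=O(\varepsilon^2m^2)$ in both $L^2$ and $L^\infty$.

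Let $P$ solve $\Delta P+b\cdot\nabla P=0$ with boundary values $P_k$. The maximum principle gives $|P|\le m$. Local interior and boundary estimates give $|\nabla P|\le Cm$. On each end, test the equation with $\chi^2(P-P_k)$, where $\chi$ is a fixed cutoff equal to one for $r\ge r_0+1$. This yields
$$\int\chi^2|\nabla P|^2\le Cm^2-\frac\varepsilon2\int\chi^2|P-P_k|^2\Delta x+4m\|\nabla\log\hat w\|_2\|\nabla P\|_2.$$
The middle term is nonpositive, so $\|\nabla P\|_2\le Cm$. These constants $C$ are independent of $R$, and also of $C_1$ once $\varepsilon$ is small. For a suitable $C_1$, the map $\hat P\mapsto P$ therefore preserves the convex set. It is continuous and compact by $W^{2,q}$ estimates, so Schauder's theorem gives a fixed point. For real data we restrict to real sections.

On the ends, $b=\varepsilon\nabla\re z+o(\varepsilon)$. Hence $e^{-\varepsilon\re z/2}$ is a supersolution there, and
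\begin{equation}\label{bar}
|P-P_k|\le3m\,e^{-\varepsilon\re z/2}.
\end{equation}
Normalize $x$ at a point and let $R\to\infty$. Interior estimates give a solution on $M$ satisfying \eqref{bar} and the $C^n$ bounds in (a). Since $|b|\le C\varepsilon$, the gradient bound in (a) follows by scaling on balls of radius comparable to $\min\{r,1/\varepsilon\}$.

{\it Step 2: harmonic approximation.} On $M_{1/\varepsilon}$ we have $|\Delta P|\le C\varepsilon m/r$. The function $r+\mathcal G(1/r-\Delta r)$ is $O(r)$ and has Laplacian $1/r$. Use it as a barrier. For $r_0\le\rho\le1/\varepsilon$, the harmonic section $P^\rho$ on $M_\rho$ with the boundary values of $P$ then satisfies
\begin{equation}\label{repl}
|P-P^\rho|\le C\varepsilon m\rho.
\end{equation}
This gives (b).

On each end, $(P(z/\varepsilon)-P_k)/m$ subconverges locally uniformly on $\C\setminus\{0\}$ to a bounded solution of $\Delta u+\partial_1u=0$. The singularity at $0$ is removable. The Fourier transform of $u$ is supported at the origin, so $u$ is constant, and \eqref{bar} gives $u=0$. We can thus choose $\rho\ge1/(\varepsilon\ell)$, with $\varepsilon\rho\to0$ so slowly that $P=P_k+o(m)$ on $\partial M_\rho$. Now (c) follows from \eqref{repl} and the maximum principle.
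\end{proof}

\begin{lemma}\label{conv}
Let $\zeta=\xi+i\eta$ be a holomorphic function without critical points on the universal cover of $M$. Suppose that, along a sequence $\varepsilon\to0$, we have $|\nabla P|\le C$ and $dP\to c\,d\xi$ locally, where $c\ne0$ is constant. Then for small $\varepsilon$ the map $F$ is a translating soliton. Its $\sup|A|$ tends to that of the holomorphic curve $(z_1,|c|\zeta)$, where $\re z_1=x_0$.
\end{lemma}

\begin{proof}
By (a),
$$dF=e\,dx_0+v\,{*dx_0}+*dP+v\times dP+o(1)$$
uniformly in $C^1$. So $F$ converges locally in $C^2$ to the stated curve, up to an isometry of $\R^4$. The induced metric and $|A|$ descend to $M$. The metric is uniformly equivalent to that of $M$, because $c\ne0$ and $|\nabla x_0|=1$ on the ends. Hence $F$ is a complete immersion. For fixed large $r_1$, interior estimates give $|\nabla^2P|\le C/r_1+o(1)$ on $\{r\ge r_1\}$. The same bound then holds for $|A|$ there, and so the suprema converge.
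\end{proof}

\subsection{Proof of Main Theorem 2(iii)}

Take $M=\C/2\pi i\mathbf Z$ and $x_0=\re\cosh\zeta$, with the trivial bundle. Fix $N\ge1$, put $m=N\ell$, and prescribe $P_\pm=\pm m$ on the ends $\xi\to\pm\infty$. Since $P$ is real, $p$ lies on a great circle. After a rotation of $\R^4$, the surface is therefore Lagrangian with $|\theta|\le\varepsilon N\ell$.

On $\partial M_\rho$ we have $|\xi|=\ell+o(\ell)$. So (c) gives $P=N\xi+o(\ell)$ on $M_\rho$. By (b), the harmonic function $Q-N\xi$ is $o(\ell)$ on the cylinder $|\xi|\le\ell/2$. Its Fourier expansion in $\eta$ shows that its gradient is $o(1)$ on $|\xi|\le\ell/4$. Since $P-Q$ and its Laplacian tend to zero, $dP=N\,d\xi+o(1)$ there. Elsewhere $\nabla P=o(1)$ by (a).

Lemma \ref{conv} now shows that $\sup|A|$ tends to the value for the curve $(\cosh\zeta,N\zeta)$, which is
$$\Lambda_N=\sup_\zeta\frac{2N|\cosh\zeta|}{(N^2+|\sinh\zeta|^2)^{3/2}}.$$
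After rescaling to $\sup|A|=1$, we have $|T|=(1+o(1))\varepsilon/\Lambda_N$ and
$$\osc\theta\le(2N\Lambda_N+o(1))\,|T|\log(1/|T|).$$
Since $|\cosh\zeta|$ and $|\sinh\zeta|$ differ by at most one,
$$\lim_{N\to\infty}2N\Lambda_N=\max_{y\ge0}\frac{4y}{(1+y^2)^{3/2}}=\frac8{3\sqrt3}.$$
This matches the lower bound of Section 4.\qed

\subsection{Proof of Main Theorem 1(iii)}

Take $M=(\C\setminus\mathbf Z[i])/\mathbf Z[i]$. Let $z_1$ be a primitive of $\wp+a$, with the constant $a$ chosen so that both periods are imaginary, and let $x_0=\re z_1$. The sections of our bundle are the functions with
$$P(\zeta+1)=e^{i\kappa}P(\zeta),\qquad P(\zeta+i)=P(\zeta),\qquad\kappa=c_0/\sqrt\ell,$$
where $c_0>0$ is a small constant. On the end at $\zeta=0$ we prescribe the value $m=\sqrt\ell$. Then $\tan\alpha\le\varepsilon\sqrt\ell$.

Apply Caccioppoli's inequality to $Q$, with a logarithmic cutoff between $r=\varepsilon^{-1/4}$ and $r=\varepsilon^{-1/2}$. It gives
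$$\int_{M_{\varepsilon^{-1/4}}}|\nabla Q|^2\le Cm^2/\ell=C.$$
With (a), (b) and interior estimates, this shows that $|\nabla P|\le C$ on $M$. Along a subsequence, $dP$ converges to a doubly periodic harmonic one-form of finite energy on $M$. Such a form extends across the puncture, so it has constant coefficients. Its period along $i$ vanishes. It therefore equals $c\,d\xi$, where $c=\lim(e^{i\kappa}-1)P(\zeta_0)$ for any fixed $\zeta_0$.

It remains to show that $c\ne0$. Fix a smooth function $\chi$ that vanishes near $0$ and satisfies $\chi(\xi+1)=\chi(\xi)+1$. Comparing $Q'$ with $me^{i\kappa\chi(\xi)}$ in Dirichlet's principle gives $\int|\nabla Q'|^2\le Cc_0^2$. By the Cauchy--Schwarz inequality, the means of $Q'$ over the circles $r=r_0$ and $r=\rho$ differ by at most $Cc_0\sqrt\ell$. Fix $c_0$ so that this is at most $m/4$. By (c) and the gradient bound, $|P(\zeta_0)|\ge m/2$ for small $\varepsilon$. Hence $|c|\ge c_0/2$.

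By Lemma \ref{conv}, $\sup|A|$ tends to a finite positive limit. After rescaling to $\sup|A|=1$, the speed is comparable to $\varepsilon$, while $\alpha_0\le\varepsilon\sqrt{\log(1/\varepsilon)}$.\qed

\end{document}
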